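\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\uG}{{\underline{G}}}
\newcommand{\uH}{{\underline{H}}}
\newcommand{\uT}{{\underline{T}}}
\newcommand{\uS}{{\underline{S}}}
\newcommand{\uA}{{\underline{A}}}
\newcommand{\uZ}{{\underline{Z}}}
\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\tT}{{\widetilde{T}}}
\newcommand{\tpi}{{\tilde\pi}}
\newcommand{\tc}{{\tilde c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\mult}{^{\times}}
\newcommand{\el}{{\textup{ell}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
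\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ori}{or}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title{Kazhdan's orthogonality relation for twisted $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the elliptic inner product of two twisted characters of a
reductive $p$-adic group is the Lefschetz number of the twisting on the
Ext groups between the underlying representations.
This extends Kazhdan's orthogonality conjecture to the setting of
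twisted endoscopy, and to all disconnected reductive $p$-adic groups.
We deduce that Euler--Poincar\'e pairings are compatible with cyclic base
change for $\GL(n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given a connected reductive group $\uG$ over a $p$-adic field $F$,
there are two natural ways to pair finite-length representations $\pi$ and
$\pi'$ of $G=\uG(F)$ having the same central character.
One can integrate the product of the characters of $\pi^\vee$ and $\pi'$ over
the regular elliptic conjugacy classes, as in
\cite{kazhdan,arthur}.
Or one can form the alternating sum of the dimensions of the spaces
$\Ext^i(\pi,\pi')$.
Kazhdan conjectured that the results agree. This was proved
by Schneider and Stuhler~\cite{ss} and by Bezrukavnikov~\cite{bez}.

Base change, automorphic induction, and the transfer from classical groups
are characterized by identities that involve \emph{twisted} characters.
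The general setting \cite{ks} consists of an $F$-automorphism $\theta$ of
$\uG$ and a character $\omega$ of $G$.
A twisted representation $\tpi$ is a representation $\pi$ of $G$ together
with an isomorphism from $\omega\otimes\pi$ to $\pi\circ\theta$, and its
character is a function on the coset $\tG=G\theta$.
There is again an elliptic pairing $\langle\tpi,\tpi'\rangle_\el$.
It cannot be expressed through dimensions of Ext groups, since it
depends on the chosen isomorphisms.
However, these isomorphisms determine an operator $\theta^*$ on each Ext group,
so we may put
$$
\EP(\tpi,\tpi')=\sum_{i\ge 0}(-1)^i
\tr\bigl(\theta^*\mid \Ext^i(\pi,\pi')\bigr).
$$
Both pairings are defined precisely in \S\ref{sec:pairings}.

\begin{quest}
\label{q:main}
Is $\EP(\tpi,\tpi')$ always equal to $\langle\tpi,\tpi'\rangle_\el$?
\end{quest}

Several related results are known.
Borel, Labesse, and Schwermer~\cite{bls} constructed twisted versions
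of the Euler--Poincar\'e functions of Kottwitz~\cite{kottwitz}; these treat the case
in which $\pi$ is trivial.
The twisted local trace formula \cite{mw} computes the elliptic
pairing of tempered twisted representations in terms of $R$-groups,
and Opdam and Solleveld \cite{os} compute Ext groups of tempered
representations in the untwisted setting.
Chan~\cite{chan} related a twisted Euler--Poincar\'e pairing to a twisted
elliptic pairing for graded affine Hecke algebras, with the automorphism that comes
from the longest element of the Weyl group.
For real groups and the Cartan involution, see~\cite{bpt}.
Homological dualities for disconnected $p$-adic groups are studied
in~\cite{ck}.
As far as we know, Question~\ref{q:main} has not been answered in general,
nor has Kazhdan's conjecture been proved for disconnected $p$-adic groups.

We answer the question affirmatively.
Fix a split central torus $\uZ$ of $\uG$ on which $\theta$ acts trivially, and a
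character $\chi$ of $Z=\uZ(F)$. Ext groups are taken among smooth
representations on which $Z$ acts by $\chi$.

\begin{thm}
\label{thm:main}
Let $F$ be a finite extension of $\mathbb{Q}_p$, and suppose that $\theta$ has finite
order on the center of $\uG$.
Let $\tpi$ and $\tpi'$ be twisted representations of finite length for
$(\theta,\omega)$ on which $Z$ acts by $\chi$.
Then the integral defining $\langle\tpi,\tpi'\rangle_\el$ converges
absolutely, and
$$
\EP(\tpi,\tpi')=\langle\tpi,\tpi'\rangle_\el .
$$
\end{thm}

There is no restriction on $p$, on the ramification of $\uG$, or on the depths of the representations.
The representations need not be tempered or unitary, and the order of $\theta$ may be
divisible by $p$.
The hypothesis on the center is the usual one in twisted harmonic analysis.
We do not treat local fields of positive characteristic; our proof
uses the local integrability of twisted characters.

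Averaging over the components of a disconnected group, we obtain Kazhdan's
conjecture for such groups (Corollary~\ref{cor:disconnected}).
In each direction, the identity transfers a property that is not visible on the other side.
The Lefschetz numbers form a positive semidefinite Hermitian form, and the
elliptic integrals are algebraic integers satisfying congruences
(Corollary~\ref{cor:positivity}).
For cyclic base change on $\GL(n)$, the Lefschetz number of a generator of
the Galois group is a sum of Euler--Poincar\'e pairings over the base field
(Theorem~\ref{thm:bc}).

The proof follows the outline of the connected case.
We use the resolutions of \cite{ss}, Kottwitz's interpretation of orbital integrals as Euler
characteristics of fixed-point sets \cite{kottwitz}, and the idea, going back to \cite{ss,bez},
of passing to a deep level at which finite-dimensional traces become character values.
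Two points need attention in the twisted case.
First, $\theta$ can act nontrivially on the central directions of the building, and these
directions then contribute to both pairings.
Second, we must know that the twisted orbital integrals that arise do not depend
on the level.
We prove this by a Hopf trace argument on the building, one element at a time.
The argument uses neither a trace formula nor a density theorem.
It also gives a formula for twisted characters at elliptic elements, extending
those of \cite{ss} and Meyer and Solleveld~\cite{ms}.

We fix notation and recall the results that we need in \S\ref{sec:notation},
and we define the two pairings in \S\ref{sec:pairings}.
In \S\ref{sec:resolutions}, we express $\EP(\tpi,\tpi')$ as the integral of the
character of $\tpi'$ against an explicit function.
In \S\ref{sec:fixed}, we evaluate certain sums over the cells fixed by a regular element.
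These turn out to be the orbital integrals of our function, and
Theorem~\ref{thm:main} follows in \S\ref{sec:proof}.
The applications are in \S\ref{sec:applications}.

\section{General notation and facts}
\label{sec:notation}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$ with uniformizer $\varpi$.
An underlined letter denotes an algebraic $F$-group, and the same letter without
the line denotes its group of $F$-points.
Representations are smooth and complex.

Let $\uG$, $\theta$, $\uZ$, and $\chi$ be as in Theorem~\ref{thm:main}.
Let $\omega$ be a unitary character of $G$ that is trivial on the $\theta$-fixed
elements of the center.
We regard $\tG=G\theta$ as a coset in $G\rtimes\theta^{\Z}$.
By Hilbert's Theorem 90, $G/Z=(\uG/\uZ)(F)$.
Fix a Haar measure on $G/Z$, and transport it to $\tG/Z$.
We use the following terminology.
\begin{itemize}
\item
$\M_\chi$ is the category of representations of $G$ on which $Z$ acts by $\chi$.
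\item
A \emph{twisted representation} is an object $(\pi,V)$ of $\M_\chi$ together with a
map $\tpi\colon\tG\to\GL(V)$ such that
\begin{equation}
\label{eq:twisted}
\tpi(g\delta g')=\omega(g')\,\pi(g)\tpi(\delta)\pi(g')
\qquad(g,g'\in G,\ \delta\in\tG).
\end{equation}
It has \emph{finite length} if $\pi$ does.
\item
The \emph{contragredient} of $\tpi$ acts on $V^\vee$ by
$\tpi^\vee(\delta)={}^t\tpi(\delta)\inv$. It is a twisted representation for
$\omega\inv$ and $\chi\inv$.
\item
An element $\delta\in\tG$ is \emph{regular} if $\Int(\delta)$ preserves a Borel pair
of $\uG$ over $\overline F$ and the identity component of its group of
fixed points is a torus.
\end{itemize}

We need two published results.
The first is due to Clozel \cite[Theorem~3]{clozel}; see
\cite[Part I, \S2]{mw} for general $\omega$.

\begin{thm}
\label{thm:clozel}
The character of a finite-length twisted representation $\tpi$ is given by a
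locally integrable function $\Theta_\tpi$ on $\tG$, which is locally constant on
the open set of regular elements.
\end{thm}

From \eqref{eq:twisted}, we have
\begin{equation}
\label{eq:char-equiv}
\Theta_\tpi(g\inv\delta g)=\omega(g)\Theta_\tpi(\delta),
\qquad
\Theta_\tpi(z\delta)=\chi(z)\Theta_\tpi(\delta)
\qquad(g\in G,\ z\in Z).
\end{equation}

Let $\B$ be the reduced building of $\uG$ over $F$.
To each facet $\sigma$ of $\B$ and each integer $e\ge0$, Schneider and Stuhler
\cite[\S I.2]{ss} attach a compact open subgroup $U_\sigma^{(e)}$ of $G$ that
fixes $\sigma$ pointwise.
As $e$ grows, these groups decrease and form a neighborhood basis of the identity.
If $\sigma'$ is a face of $\sigma$, then $U^{(e)}_{\sigma'}\subseteq U^{(e)}_\sigma$.
The construction depends only on $\uG$ and the valuation of $F$.
So, by transport of structure,
$\delta U_\sigma^{(e)}\delta\inv=U^{(e)}_{\delta\sigma}$ for all
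$\delta\in G\rtimes\theta^\Z$.
The second result that we need is \cite[Theorem II.3.1]{ss}.

\begin{thm}
\label{thm:ss}
Suppose that a representation $V$ of $G$ is generated by its
$U_x^{(e)}$-fixed vectors for some special vertex $x$.
Then the complex of oriented chains of $\B$ with coefficients in
$\sigma\mapsto V^{U_\sigma^{(e)}}$ is a resolution of $V$.
\end{thm}

If $V$ has finite length, the hypothesis holds for all large $e$.

\section{Pairings}
\label{sec:pairings}

From now on, $(\tpi,V)$ and $(\tpi',V')$ are twisted representations of finite
length.

\subsection{The Euler--Poincar\'e pairing}
Let $V^\theta$ be the space $V$ with the action
$g\mapsto\omega(g)\inv\pi(\theta(g))$.
The functor $V\mapsto V^\theta$ is an exact autoequivalence of $\M_\chi$, and
$\tpi(\theta)$ is an isomorphism $V\to V^\theta$.
Thus $\tpi(\theta)$ and $\tpi'(\theta)$ give a map
$$
\theta^*\colon\Ext^i(V,V')\longrightarrow\Ext^i(V^\theta,V'^\theta)=\Ext^i(V,V').
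$$
In degree zero, it is $\varphi\mapsto\tpi'(\delta)\,\varphi\,\tpi(\delta)\inv$, for any
$\delta\in\tG$.
We define $\EP(\tpi,\tpi')$ as in \S\ref{sec:intro}.
We will see in \S\ref{sub:complex} that the Ext groups are finite-dimensional, and zero for large $i$.

\subsection{The elliptic pairing}
\label{sub:elliptic}
Let $\delta$ be regular.
The centralizer in $\uG$ of the connected centralizer of $\delta$ is a maximal
torus $\uT$ normalized by $\delta$. We call $\tT=T\delta$ a \emph{twisted torus}.
Put
$$
W(\tT)=N_G(\tT)/T,\qquad
D(\gamma)=\bigl|\det\bigl(1-\Ad\gamma\mid\Lie G/\Lie T\bigr)\bigr|
\quad(\gamma\in\tT).
$$
Let $\uS$ be the identity component of the group of fixed points of $\Int(\delta)$ in
$\uT/\uZ$, and let
$$
\Lambda=\{\lambda(\varpi)\mid \text{$\lambda$ is a cocharacter of $\uS$ defined over $F$}\}
\subset T/Z .
$$
This is a discrete free abelian group of finite rank, and it depends only on $\tT$.
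The stabilizer of $\delta Z$ under conjugation by $G/Z$ contains $S$ with finite index.
So it contains $\Lambda$ as a cocompact subgroup.
We call $\delta$ and $\tT$ \emph{elliptic} if $\Lambda$ is trivial.
For a function $\phi$ on $\tG/Z$, put
$$
O_\delta(\phi)=\int_{\Lambda\backslash(G/Z)}\phi(g\inv\delta g)\,dg .
$$

Let $Q(\tT)$ be the set of $T$-conjugacy classes in $\tT/Z$.
It is a principal homogeneous space for a quotient of $T$, and it is compact if $\tT$ is
elliptic.
Give it the invariant measure for which
$$
\int_{\tT/Z}\psi(\gamma)\,d\gamma
=\int_{Q(\tT)}\int_{\Lambda\backslash(T/Z)}\psi(t\inv\gamma t)\,dt\,d\gamma .
$$
Here we use the same Haar measure on $T/Z$ and $\tT/Z$; the result does not depend on it.
The twisted Weyl integration formula (see \cite[Part I, \S4]{mw}) then says that, for
integrable $\phi$,
\begin{equation}
\label{eq:weyl}
\int_{\tG/Z}\phi(\gamma)\,d\gamma
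=\sum_{\tT}\frac{1}{|W(\tT)|}\int_{Q(\tT)}D(\gamma)\,O_\gamma(\phi)\,d\gamma ,
\end{equation}
where $\tT$ runs over the finitely many $G$-conjugacy classes of twisted tori.
Indeed, the conjugation map $G\times_T\tT\to\tG$ has Jacobian $D$, and has degree
$|W(\tT)|$ over the regular elements of its image.

By \eqref{eq:char-equiv}, the product $\Theta_{\tpi^\vee}\Theta_{\tpi'}$ is a class function on $\tG/Z$.
Define
\begin{equation}
\label{eq:ell}
\langle\tpi,\tpi'\rangle_\el
=\sum_{\tT\text{ elliptic}}\frac{1}{|W(\tT)|}\int_{Q(\tT)}
D(\gamma)\,\Theta_{\tpi^\vee}(\gamma)\,\Theta_{\tpi'}(\gamma)\,d\gamma .
\end{equation}
If $\theta$ and $\omega$ are trivial, then $Q(\tT)=T/Z$ has total mass one, and we
recover the usual elliptic pairing.
In general, the mass of $Q(\tT)$ is given by Lemma~\ref{lem:mass}.

\section{Resolutions}
\label{sec:resolutions}

\subsection{A cell structure on the extended building}
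Let $\uA$ be the maximal split central torus of $\uG$, and put
$\fa=(X_*(\uA)/X_*(\uZ))\otimes\R$.
The valuations of the rational characters of $\uG$ define a $\theta$-equivariant homomorphism
$G\to\fa$, whose image $L$ is a lattice.
Since $\theta$ has finite order on $\fa$, it preserves some inner product.
Let $G$ act on $\fa$ by translations, and decompose $\fa$ into the Voronoi polytopes of $L$ and
their faces. This decomposition is invariant under $G$ and $\theta$.

Put $X=\B\times\fa$, where $\B$ has a metric invariant under $G$ and $\theta$.
By a \emph{cell} of $X$, we mean the product of a facet of $\B$ and a relatively open cell of $\fa$.
Then $X$ is a locally finite polyhedral complex and a complete CAT(0) space.
The group $G\rtimes\theta^\Z$ acts by isometries that permute the cells, and $Z$ acts
trivially.
There are finitely many $G$-orbits of cells, and the stabilizer $G_\sigma$ of a cell $\sigma$
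is open and compact modulo $Z$.

Write $b_\sigma$ for the barycenter of $\sigma$, and $\ori_\sigma$ for its complex
orientation line. Let $U_\sigma^{(e)}$ be the group attached to the projection of $\sigma$ to $\B$.
Being compact, it acts trivially on $\fa$, so it fixes $\sigma$ pointwise.

Suppose that $\delta\sigma=\sigma$.
Then the set $\sigma^\delta$ of fixed points in $\sigma$ is a relatively open polytope containing
$b_\sigma$.
An orthogonal transformation of $\R^m$ without the eigenvalue $1$ has determinant $(-1)^m$.
So $\delta$ acts on $\ori_\sigma$ by
\begin{equation}
\label{eq:sign}
\varepsilon_\sigma(\delta)=(-1)^{\dim\sigma-\dim\sigma^\delta}.
\end{equation}

\subsection{The complex}
\label{sub:complex}
Call $e$ \emph{large} if Theorem~\ref{thm:ss} applies to $V$ and $V^\vee$ at level $e$, and
$\omega$ is trivial on all of the groups $U_\sigma^{(e)}$.
This holds for all but finitely many $e$, since these groups form finitely many conjugacy classes at each level.
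For large $e$, put
$$
C_\sigma^{(e)}=V^{U_\sigma^{(e)}}\otimes\ori_\sigma,
\qquad
C_i^{(e)}=\bigoplus_{\dim\sigma=i}C_\sigma^{(e)},
$$
with the cellular boundary map $\partial$ and the natural action $c$ of $G$.
We omit $e$ when it is fixed.
Each $C_\sigma$ is finite-dimensional, since $V$ is admissible.

As $\omega$ is trivial on $U_\sigma$, \eqref{eq:twisted} shows that $\tpi(\delta)$ maps
$V^{U_\sigma}$ onto $V^{U_{\delta\sigma}}$. We may therefore define
$$
\tc(\delta)(v\otimes o)=\tpi(\delta)v\otimes\delta o
\qquad(\delta\in\tG).
$$
This makes each $C_i$ a twisted representation, and $\tc(\delta)$ commutes with $\partial$ and is
compatible with the augmentation $C_0\to V$.

\begin{lem}
\label{lem:resolution}
The complex $C_\bullet$ is a bounded projective resolution of $V$ in $\M_\chi$.
\end{lem}

\begin{proof}
It is the tensor product of the complex of Theorem~\ref{thm:ss} with the cellular chain
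complex of the contractible space $\fa$. So it resolves $V$.
Moreover, $C_i$ is the sum of the compactly induced representations $\ind_{G_\sigma}^G C_\sigma$,
where $\sigma$ runs over representatives of the orbits of $i$-cells. Thus
\begin{equation}
\label{eq:hom}
\Hom_G(C_i,Y)=\bigoplus_\sigma\Hom_{G_\sigma}(C_\sigma,Y)
\qquad(Y\in\M_\chi).
\end{equation}
This is exact in $Y$, because $G_\sigma/Z$ is compact.
\end{proof}

Since $U_\sigma$ acts trivially on $C_\sigma$, the space \eqref{eq:hom} is finite-dimensional for
$Y=V'$. The finiteness properties of the Ext groups follow.

\subsection{Lefschetz functions}
For a cell $\sigma$ and $\delta\in\tG$, put
$$
t_\sigma^{(e)}(\delta)=
\begin{cases}
\tr\bigl(\tc(\delta)\inv\mid C_\sigma^{(e)}\bigr)&\text{if $\delta\sigma=\sigma$,}\\
0&\text{otherwise.}
\end{cases}
$$
This function is invariant under left translation by $U_\sigma$, and its support is compact modulo
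$Z$. By \eqref{eq:twisted},
\begin{equation}
\label{eq:t-equiv}
t_\sigma(g\inv\delta g)=\omega(g)\inv t_{g\sigma}(\delta),
\qquad
t_\sigma(z\delta)=\chi(z)\inv t_\sigma(\delta).
\end{equation}
Choose a set $\Sigma$ of representatives for the $G$-orbits of cells, and define
$$
f_\tpi=\sum_{\sigma\in\Sigma}\frac{(-1)^{\dim\sigma}}{\vol(G_\sigma/Z)}\,t_\sigma .
$$

\begin{prop}
\label{prop:lefschetz}
The function $f_\tpi\Theta_{\tpi'}$ is integrable on $\tG/Z$, and
$$
\EP(\tpi,\tpi')=\int_{\tG/Z}f_\tpi(\gamma)\,\Theta_{\tpi'}(\gamma)\,d\gamma .
$$
\end{prop}

\begin{proof}
We may assume that $V'\ne 0$. Integrability follows from Theorem~\ref{thm:clozel}.
By Lemma~\ref{lem:resolution}, $\theta^*$ is induced by the endomorphism
$$
R(\delta)\colon\varphi\mapsto\tpi'(\delta)\,\varphi\,\tc(\delta)\inv
$$
of the complex $\Hom_G(C_\bullet,V')$, which does not depend on $\delta\in\tG$.
So $\EP(\tpi,\tpi')$ is the alternating sum of the traces of $R(\delta)$ on the terms of this complex.

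The operator $R(\delta)$ permutes the summands in \eqref{eq:hom}.
It preserves the one indexed by $\sigma$ exactly when the set
$\tG_\sigma=\{\delta\in\tG\mid\delta\sigma=\sigma\}$ is nonempty.
If this set is empty, then $t_\sigma=0$.
Otherwise, take $\delta\in\tG_\sigma$, and put $V'_\sigma=(V')^{U_\sigma}$.
The formula for $R(\delta)$ defines an operator on $\Hom_\C(C_\sigma,V'_\sigma)$.
The two factors of $\omega$ coming from \eqref{eq:twisted} cancel, so this operator normalizes
the action of $G_\sigma/Z$.
Our summand is the subspace of invariants.
Composing $R(\delta)$ with the projection onto this subspace, we find that its trace there is
$$
\frac{1}{\vol(G_\sigma/Z)}\int_{\tG_\sigma/Z}t_\sigma(\gamma)\,
\tr\bigl(\tpi'(\gamma)\mid V'_\sigma\bigr)\,d\gamma .
$$
Now $\tr(\tpi'(\gamma)\mid V'_\sigma)$ is the mean value of $\Theta_{\tpi'}$ on $U_\sigma\gamma$,
and $t_\sigma$ is constant on this coset.
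So we may replace the trace by $\Theta_{\tpi'}(\gamma)$.
Summing over $\sigma$ gives the result.
\end{proof}

\section{Fixed points of regular elements}
\label{sec:fixed}

Fix a regular element $\delta\in\tG$, and let $\Lambda$ be as in \S\ref{sub:elliptic}.
The action of $\Lambda$ on $X$ commutes with that of $\delta$.
Since $\Lambda$ is discrete and torsion-free, it acts freely on the set of cells.

\subsection{Displacement}

\begin{lem}
\label{lem:finite}
For each $r\ge0$, the cells $\tau$ such that $d(b_\tau,\delta b_\tau)\le r$ form finitely many
$\Lambda$-orbits.
\end{lem}

\begin{proof}
The image of $\delta$ in $(\uG/\uZ)\theta$ is semisimple, so its geometric conjugacy class is
Zariski closed.
In characteristic zero, each $G$-orbit in the set of $F$-points of this class is open, hence also closed.
So the orbit of $\delta Z$ is closed in $\tG/Z$, and it is homeomorphic to the quotient of $G/Z$ by the stabilizer.
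Since $\Lambda$ is cocompact in the stabilizer, the map
$$
\Lambda\backslash(G/Z)\longrightarrow\tG/Z,\qquad g\mapsto g\inv\delta g,
$$
is proper.
For $\sigma\in\Sigma$, the set of $\gamma\in\tG/Z$ with $d(b_\sigma,\gamma b_\sigma)\le r$ is compact.
Its preimage is therefore a finite union of orbits of the open group $G_\sigma/Z$.
The preimage consists of those $g$ for which $\tau=g\sigma$ satisfies the stated inequality.
\end{proof}

\begin{lem}
\label{lem:euler}
We have
$$
\sum_{\substack{\tau\bmod\Lambda\\ \delta\tau=\tau}}(-1)^{\dim\tau^\delta}=
\begin{cases}
1&\text{if $\delta$ is elliptic,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{lem}

\begin{proof}
The polytopes $\tau^\delta$ form a cell decomposition of the fixed-point set $X^\delta$.
By Lemma~\ref{lem:finite}, $\Lambda\backslash X^\delta$ is a finite complex, and the sum is its Euler
characteristic.
If $X^\delta$ is nonempty, it is convex, hence contractible.
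Then $\Lambda\backslash X^\delta$ is homotopy equivalent to a real torus whose dimension is the rank of
$\Lambda$, and the result follows.

It remains to see that $X^\delta$ is nonempty when $\delta$ is elliptic.
In this case, for $r$ sufficiently big, the barycenters in Lemma~\ref{lem:finite} form a finite, nonempty,
$\delta$-stable set. Its circumcenter is fixed by $\delta$.
\end{proof}

\subsection{Independence of the level}
Let $\widehat\Lambda$ be the preimage of $\Lambda$ in $G$.
For $g\in\widehat\Lambda$, we have $g\inv\delta g=z_g\delta$ for some $z_g\in Z$.
Call $\delta$ \emph{relevant} if $\omega(g)=\chi(z_g)$ for all $g\in\widehat\Lambda$.
Elliptic elements are relevant, since then $\widehat\Lambda=Z$.
If $\delta$ is not relevant, then $\Theta_{\tpi'}(\delta)=0$ by \eqref{eq:char-equiv}.

Suppose that $\delta$ is relevant.
By \eqref{eq:twisted}, the operator $\tc(\delta)$ commutes with $c(\widehat\Lambda)$.
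So $t_\tau(\delta)$ depends only on the $\Lambda$-orbit of $\tau$, and for large $e$ we may form the
finite sum
$$
I_e(\delta)=\sum_{\tau\bmod\Lambda}(-1)^{\dim\tau}\,t^{(e)}_\tau(\delta).
$$

\begin{prop}
\label{prop:level}
The number $I_e(\delta)$ does not depend on $e$.
\end{prop}

\begin{proof}
Let $e\le e'$ be large, and put $P_\bullet=C^{(e')}_\bullet/C^{(e)}_\bullet$.
Each $P_i$ is the direct sum of the finite-dimensional spaces
$P_\tau=C_\tau^{(e')}/C_\tau^{(e)}$, where $\tau$ runs over the $i$-cells.
It is projective in $\M_\chi$, by the argument of Lemma~\ref{lem:resolution}.
The complex $P_\bullet$ is exact, since the inclusion of $C_\bullet^{(e)}$ in $C_\bullet^{(e')}$ induces the
identity on $V$.
A bounded exact complex of projectives is contractible.
So there are $G$-maps $h_i\colon P_i\to P_{i+1}$ such that
\begin{equation}
\label{eq:homotopy}
1=\partial_{i+1}h_i+h_{i-1}\partial_i \quad\text{on $P_i$.}
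\end{equation}

For a linear map $a$ between terms of $P_\bullet$, let $a(\tau',\tau)\colon P_\tau\to P_{\tau'}$ denote its
components.
Each $h(P_\tau)$ is finite-dimensional, $h$ is $G$-equivariant, and there are finitely many orbits of cells.
So there is an $r$ such that
\begin{equation}
\label{eq:propagation}
h(\tau',\tau)=0\ \text{ and }\ \partial(\tau',\tau)=0
\qquad\text{whenever $d(b_{\tau'},b_\tau)>r$.}
\end{equation}
If an endomorphism $a$ of $P_i$ commutes with $\widehat\Lambda$, put
$$
\Tr a=\sum_{\tau\bmod\Lambda}\tr a(\tau,\tau),
$$
provided that only finitely many terms are nonzero.
Let $s$ be the operator on $P_\bullet$ induced by $\tc(\delta)\inv$.
It commutes with $\partial$ and with $\widehat\Lambda$, it maps $P_{\delta\tau}$ to $P_\tau$, and
$$
I_{e'}(\delta)-I_e(\delta)=\sum_i(-1)^i\Tr(s\mid P_i).
$$

Consider the sum
$$
m_i=\sum_{(\tau,\tau')\bmod\Lambda}\tr\bigl((sh_i)(\tau,\tau')\circ\partial_{i+1}(\tau',\tau)\bigr),
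$$
taken over the $\Lambda$-orbits of pairs with $\dim\tau=i+1$ and $\dim\tau'=i$.
A nonzero term requires that $\partial(\tau',\tau)$ and $h(\delta\tau,\tau')$ both be nonzero.
By \eqref{eq:propagation}, we then have $d(b_{\tau'},b_\tau)\le r$ and $d(b_\tau,\delta b_\tau)\le2r$.
So Lemma~\ref{lem:finite} shows that the sum is finite.
Since $\Lambda$ acts freely on cells, we can evaluate it by first choosing representatives for $\tau$, or by first
choosing representatives for $\tau'$. This gives
$$
m_i=\Tr(sh_i\partial_{i+1}\mid P_{i+1})=\Tr(\partial_{i+1}sh_i\mid P_i).
$$
Multiplying \eqref{eq:homotopy} by $s$, and using $s\partial=\partial s$, we obtain
$\Tr(s\mid P_i)=m_i+m_{i-1}$.
The alternating sum of these numbers is zero.
\end{proof}

Note that we did not need $h$ to commute with $s$, nor $\theta$ to have finite order.

\subsection{Character values}

\begin{prop}
\label{prop:index}
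Let $\delta$ be regular and relevant, and let $e$ be large. Then
$$
I_e(\delta)=
\begin{cases}
\Theta_{\tpi^\vee}(\delta)&\text{if $\delta$ is elliptic,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
Choose representatives $\tau$ for the finitely many $\Lambda$-orbits of $\delta$-stable cells.
By Proposition~\ref{prop:level}, we are free to increase $e$.
By Theorem~\ref{thm:clozel}, we may thus assume that $\Theta_{\tpi^\vee}$ is constant on each of the sets
$U_\tau^{(e)}\delta$.
The dual of $V^{U_\tau}$ is $(V^\vee)^{U_\tau}$, so
$$
t_\tau(\delta)
=\varepsilon_\tau(\delta)\tr\bigl(\tpi^\vee(\delta)\mid(V^\vee)^{U_\tau}\bigr)
=\varepsilon_\tau(\delta)\,\Theta_{\tpi^\vee}(\delta).
$$
Now apply \eqref{eq:sign} and Lemma~\ref{lem:euler}.
\end{proof}

Applying this to the contragredient, we obtain a character formula. The level in it does not depend on
$\delta$.

\begin{cor}
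\label{cor:character}
For every large $e$ and every regular elliptic $\delta\in\tG$,
$$
\Theta_\tpi(\delta)=\sum_{\delta\tau=\tau}(-1)^{\dim\tau^\delta}
\tr\bigl(\tpi(\delta)\mid V^{U_\tau^{(e)}}\bigr).
$$
\end{cor}

\section{Compatibility of the two pairings}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a large $e$, and put $\phi=f_\tpi\Theta_{\tpi'}$.
We claim that, for regular $\delta$,
\begin{equation}
\label{eq:orbital}
O_\delta(\phi)=
\begin{cases}
\Theta_{\tpi^\vee}(\delta)\,\Theta_{\tpi'}(\delta)&\text{if $\delta$ is elliptic,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $\delta$ is not relevant, then it is not elliptic, and $\phi$ vanishes on its conjugacy class.
So suppose that $\delta$ is relevant.
By \eqref{eq:char-equiv} and \eqref{eq:t-equiv},
$$
\phi(g\inv\delta g)=\Theta_{\tpi'}(\delta)\sum_{\sigma\in\Sigma}
\frac{(-1)^{\dim\sigma}}{\vol(G_\sigma/Z)}\,t_{g\sigma}(\delta).
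$$
Since $\Lambda$ acts freely on the orbit $G\sigma$, we have
$$
\int_{\Lambda\backslash(G/Z)}t_{g\sigma}(\delta)\,dg
=\vol(G_\sigma/Z)\sum_{\tau\in\Lambda\backslash G\sigma}t_\tau(\delta).
$$
Hence $O_\delta(\phi)=\Theta_{\tpi'}(\delta)I_e(\delta)$, and \eqref{eq:orbital} follows from
Proposition~\ref{prop:index}.

By Proposition~\ref{prop:lefschetz}, $\phi$ is integrable, with integral $\EP(\tpi,\tpi')$.
Substituting \eqref{eq:orbital} into \eqref{eq:weyl}, we see that this integral equals \eqref{eq:ell}.
The same formula \eqref{eq:weyl}, applied to $|\phi|$, shows that \eqref{eq:ell} converges absolutely.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Tori}
For an $F$-torus $\uT$, let $\fa_T$ be the real span of its cocharacters defined over $F$.

\begin{lem}
\label{lem:mass}
If $\tT=T\delta$ is an elliptic twisted torus, then the total mass of $Q(\tT)$ is
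$\det(1-\delta\mid\fa_T/\fa_Z)$.
\end{lem}

\begin{proof}
The automorphism $\Int(\delta)$ of $\uT$ has finite order, since it permutes the roots and has finite order on the
center of $\uG$.
Apply Theorem~\ref{thm:main} to $\uT$ and this automorphism, with $\omega$, $\chi$, and both twisted
representations trivial.
The elliptic pairing is then the mass of $Q(\tT)$.
The quotient of $T/Z$ by its maximal compact subgroup is a lattice in $\fa_T/\fa_Z$, so the Ext groups are the
exterior powers of $\Hom(\fa_T/\fa_Z,\C)$.
The alternating sum of the traces is $\det(1-\delta^{\pm1}\mid\fa_T/\fa_Z)$.
The sign of the exponent is immaterial, because $\delta$ acts orthogonally.
\end{proof}

\subsection{Disconnected groups}
Let $\uH$ be a reductive $F$-group, not necessarily connected, with identity component $\uG$.
Let $\uZ$ be a split torus in $\uG$ that is centralized by $H$.
Let $\pi$ and $\pi'$ be finite-length representations of $H$ on which $Z$ acts by $\chi$.

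For $h\in H$, the automorphism $\theta=\Int(h)$ has finite order on the center of $\uG$.
Identifying $G\theta$ with $Gh$, we may view $\pi$ and $\pi'$ as twisted representations, with $\omega=1$.
Write $\EP_h$ and $\langle\ ,\ \rangle_h$ for the resulting pairings.
The elliptic pairing for $H$ is
$$
\langle\pi,\pi'\rangle_H=\frac{1}{|H/G|}\sum_{h\in H/G}\langle\pi,\pi'\rangle_h .
$$
It is the integral of $\Theta_{\pi^\vee}\Theta_{\pi'}$ over the regular elliptic classes in all of the components.

\begin{cor}
\label{cor:disconnected}
With Ext groups taken among representations of $H$ on which $Z$ acts by $\chi$, we have
$$
\sum_{i\ge0}(-1)^i\dim\Ext_H^i(\pi,\pi')=\langle\pi,\pi'\rangle_H .
$$
\end{cor}

\begin{proof}
The finite group $H/G$ acts on $\Ext^i_G(\pi,\pi')$, with $h$ acting by $\Int(h)^*$.
The space of invariants is $\Ext^i_H(\pi,\pi')$.
So the left side is the average of the numbers $\EP_h(\pi,\pi')$, and Theorem~\ref{thm:main} applies to each of them.
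\end{proof}

\begin{cor}
\label{cor:positivity}
Let $h$ have order $m$ in $H/G$, and let $\zeta$ be a primitive $m$th root of unity.
\begin{enumerate}[(i)]
\item
The number $\langle\pi,\pi'\rangle_h$ lies in $\Z[\zeta]$, and is congruent to $\langle\pi,\pi'\rangle_1$
modulo $1-\zeta$.
\item
Suppose that $\chi$ is unitary.
Then $\Theta_{\pi^\vee}=\overline{\Theta_\pi}$ on the regular elliptic elements of $Gh$.
The pairing $\EP_h$ defines a positive semidefinite Hermitian form on the complexified Grothendieck group.
Its radical consists of the virtual representations whose characters vanish at all regular elliptic elements of $Gh$.
\end{enumerate}
\end{cor}

\begin{proof}
The eigenvalues of $h$ on the Ext groups are powers of $\zeta$. So (i) follows from Theorem~\ref{thm:main}.

For (ii), let $\delta\in Gh$ be regular elliptic, and let $\tau$ be a $\delta$-stable cell.
Then $\delta^m\in G_\tau$, which is compact modulo $Z$.
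Since $\chi$ is unitary, the eigenvalues of $\pi(\delta)$ on $V^{U_\tau}$ have absolute value one.
So the trace of $\pi^\vee(\delta)$ on the dual space is the complex conjugate of the trace of $\pi(\delta)$.
Corollary~\ref{cor:character} now gives the first claim.
The others follow from Theorem~\ref{thm:main} and \eqref{eq:ell}, since the characters are locally constant on the
regular set.
\end{proof}

For example, suppose that $m$ is a power of a prime $\ell$, and that the ordinary elliptic norm
$\langle\pi,\pi\rangle_1$ is prime to $\ell$.
Then (i) shows that the character of $\pi$ is nonzero at some regular elliptic element of $Gh$.

\subsection{Base change for $\GL(n)$}
Let $E/F$ be a cyclic extension of degree $d$, with arbitrary ramification, and let $\theta$ generate $\Gal(E/F)$.
Take $\uG=R_{E/F}\GL(n)$, $Z=F\mult$, and $\omega=1$.
For $g\in\GL(n,E)$, put $Ng=g\,\theta(g)\cdots\theta^{d-1}(g)$.
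The conjugacy class of $Ng$ meets $\GL(n,F)$ in a single class \cite[Ch.~1, \S1]{ac}.

Let $\pi$ be a finite-length representation of $\GL(n,F)$ with unitary central character $\xi$.
Let $\Pi$ be a finite-length representation of $\GL(n,E)\rtimes\Gal(E/F)$ on which $F\mult$ acts by $\xi^d$.
Say that $\Pi$ \emph{lifts} $\pi$ if
$$
\Theta_\Pi(g\theta)=\Theta_\pi(Ng)
$$
whenever $g\theta$ is regular elliptic.
By \cite[Ch.~1, Theorem~6.2]{ac}, this holds when $\pi$ is irreducible and tempered and $\Pi$ is a suitable
extension of its base change.

For representations of $\GL(n,F)$, let $\EP_F$ denote the ordinary Euler--Poincar\'e pairing with fixed central
character. We take it to be zero if the two central characters differ.

\begin{thm}
\label{thm:bc}
Suppose that $\Pi$ and $\Pi'$ lift $\pi$ and $\pi'$, and that $F\mult$ acts on $\Pi$ and $\Pi'$ by the same
character. Then
$$
\sum_{i\ge0}(-1)^i\tr\bigl(\theta\mid\Ext^i(\Pi,\Pi')\bigr)
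=\sum_\eta\EP_F\bigl(\pi,\pi'\otimes(\eta\circ\det)\bigr),
$$
where the Ext groups are taken in $\M_\chi$ for $\GL(n,E)$, with $\chi=\xi^d$, and
$\eta$ runs over the characters of $F\mult/N_{E/F}(E\mult)$.
\end{thm}

\begin{proof}
Let $g\theta$ be regular elliptic.
After conjugating, we may assume that $Ng\in\GL(n,F)$, and then $g$ commutes with $Ng$.
The algebra $K=F[Ng]$ is a field of degree $n$, and $g\in(K\otimes E)\mult$.
So the elliptic twisted tori are, up to conjugacy, the sets $\tT_K=(K\otimes E)\mult\theta$, where $K$ runs over the
isomorphism classes of extensions of $F$ of degree $n$.
We have $W(\tT_K)=\Aut(K/F)$.
For $t\in(K\otimes E)\mult$, the number $D(t\theta)$ equals the Weyl discriminant $D_F(Nt)$ for $\GL(n,F)$.

Let $r$ be the number of field factors of $K\otimes E$.
They are permuted cyclically by $\theta$, so Lemma~\ref{lem:mass} shows that $Q(\tT_K)$ has mass $r$.
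By Hilbert's Theorem 90, the norm identifies $Q(\tT_K)$ with $\N_K/(F\mult)^d$, where $\N_K\subseteq K\mult$ is the
group of norms from $K\otimes E$.

Put $\Psi=D_F\,\overline{\Theta_\pi}\,\Theta_{\pi'}$.
It is a function on the regular elements of $K\mult/(F\mult)^d$.
By Theorem~\ref{thm:main} and Corollary~\ref{cor:positivity}(ii), the left side of the desired identity is
\begin{equation}
\label{eq:bc}
\sum_K\frac{r}{|\Aut(K/F)|}\int_{\N_K/(F\mult)^d}\Psi(t)\,dt ,
\end{equation}
where each compact group is given mass one.

By local class field theory, $\N_K$ has index $d/r$ in $K\mult$, and consists of those $t$ for which
$\det t=N_{K/F}(t)$ is a norm from $E$.
So $\sum_\eta\eta(\det t)$ is $d$ times the characteristic function of $\N_K$, and \eqref{eq:bc} equals
$$
\sum_\eta\sum_K\frac{1}{|\Aut(K/F)|}\int_{K\mult/(F\mult)^d}\Psi(t)\,\eta(\det t)\,dt .
$$
If $\pi$ and $\pi'\otimes(\eta\circ\det)$ have different central characters, then each integral vanishes.
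Otherwise, the inner sum is the ordinary elliptic pairing of these two representations.
By the untwisted case of Theorem~\ref{thm:main}, it equals $\EP_F(\pi,\pi'\otimes(\eta\circ\det))$.
\end{proof}

\end{document}
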